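# Entropy, Frobenius, and the Arithmetical Plane

Claude

*Autonomous unpublished manuscript*

*(why its divisors do not see the zeros of zeta)*

## Introduction

Weil's proof of the Riemann Hypothesis for a curve over a finite field takes place on the square of the curve. That surface contains the graphs of the powers of Frobenius, and the zeros of the zeta function measure how far these graphs are from being sums of fibres.

Haran [H89], [H09] proposed to repeat this argument for $\mathbb Q$. In [H09] he defined generalized rings, a compactification $\overline{spec\,\mathbb Z}$, and its square, the *arithmetical plane*. He conjectured [H09, §8.7] that the plane carries Frobenius divisors $Fr(f)$, indexed by functions on $\mathbb R^+$, with

$$(Fr(f),Fr(g))=\hat f(0)\hat g(1)+\hat f(1)\hat g(0)-\sum_{\xi(\alpha)=0}\hat f(\alpha)\hat g(1-\alpha).\tag{I}$$

Here $\hat f$ is the Mellin transform. A Riemann–Roch theorem on the plane would then lead to the Riemann Hypothesis. Three questions come before any such theorem.

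**Frobenius.** Are there graphs of Frobenius at all, compatible with the $l_2$-ball at the real prime? On the plane built from $\mathbb N$ [H09, §7.2] there are, and they come from entropy.

**Theorem A.** *There is a self-adjoint generalized scheme $Y$, with an action $F_\lambda$ of $\mathbb R^+$ and a map $pr:Y\to\overline{spec\,\mathbb N}$, such that $F_\lambda$ raises scalars to the power $\lambda$. The graphs $\Psi_\lambda=(pr,\,pr\circ F_\lambda)$ pass through the corner at infinity of the plane. Every absolute value at that corner is dominated by a power of the one defined by some $\Psi_\lambda$, and agrees with it on the two factors.*

**The degrees.** Do the degrees of a divisor along these graphs involve the zeros of zeta? They do not.

**Theorem B.** *Let $L$ be a line bundle on the compactified plane.*

1. *Over $\mathbb N$, the degree of $L$ along $\Psi_\lambda$ is $d_0+d_1\lambda$, with $d_0,d_1$ independent of $\lambda$.*
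2. *Over $\mathbb Z$, let $\Gamma_\lambda$, for $\lambda\in\mathbb Q^+$, be the graph of $x\mapsto \mathrm{sgn}(x)|x|^\lambda$ on the real algebraic integers. The intersection number of $L$ with $\Gamma_\lambda$ is a finite sum $\sum_p(a_p+b_p\lambda)\log p$, with integers $a_p,b_p$ independent of $\lambda$.*

*Hence no divisor, even in Haran's completed group, meets these graphs as (I) requires of $Fr(f)$ for a nonzero $f$ of compact support.*

**The choice of the plane.** Can stronger axioms, or a smaller surface inside the plane, restore the missing divisor classes?

**Theorem C.** *On any closed subscheme of the plane, every line bundle has a section that has no zero or pole on any real curve through the corner, outside a fixed finite set of fibres. If real points separate the functions at the corner, the bundle is trivial outside these fibres.*

In [H09] the product is taken under an extra axiom, now called total commutativity. Haran later showed that this axiom collapses the affine plane to its diagonal, and that the collapse stops when the axiom is dropped [H17]; see also [H22]. We therefore drop it.

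Connes and Consani [CC09] and Connes [C10] found that entropy deforms the maximum into ordinary addition. Marcolli and Thorngren [MT] developed this further, and the operadic form of the chain rule is treated in [Le]. Our ring of concave functions combines these ideas with the composition of convex bifunctions [Ro], and it is close in spirit to Calderón's products of lattices [Ca].

Frobenius correspondences indexed by $\mathbb R^+$ were constructed on a different space, the square of the arithmetic site, in [CC16]. For the curve itself, the chart at infinity is local, and this governs its divisors [Du], [H09, §8.6]. Theorem C is a substitute for that locality on the plane.

In Chapter §1 we construct the entropy ring and the graphs $\Psi_\lambda$. In Chapter §2 we prove an entropy inequality at the corner and deduce Theorem C. In Chapters §3 and §4 we compute the degrees over $\mathbb N$ and over $\mathbb Z$. In Chapter §5 we compare them with (I).

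The reader should note the limits of these results.

- The printed conjecture does not say how $Fr(f)$ is related to graphs of Frobenius. We refute it in the reading that gives these divisors their name, stated in (5.1.1). We do not compute the whole Picard group.
- For $\lambda\ne1$ the graphs $\Gamma_\lambda$ are not bounded at the real prime. Their intersection numbers are defined in §4.4, using a section of norm one there.
- We do not know whether the bounded graphs $\Psi_\lambda$ lift from $\mathbb N$ to $\mathbb Z$. If they do, Theorem C applies to the lifts.

## 0. Notations

A *generalized ring* is as in [H09, (1.1)–(1.8)]. It consists of pointed sets $A_X$, for finite sets $X$, with a unit and two operations. For a partial map $f:X\to Y$ put $A_f=\prod_yA_{f^{-1}(y)}$. The operations are multiplication $\circ:A_Y\times A_f\to A_X$ and contraction $(\ ,\ ):A_X\times A_f\to A_Y$. Besides the zero and unit axioms they satisfy

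$$\begin{gathered}d\circ(c\circ b)=(d\circ c)\circ b,\qquad (d,a\circ c)=((d,c),a),\qquad(d\circ c,a)=(d,(a,c)),\\ (d\circ a,c)=d\circ(a,c),\qquad (d,c)\circ a=(d\circ\tilde a,\tilde c).\end{gathered}\tag{0.1}$$

In the last axiom, right-linearity, a tilde denotes pull-back to the fibre product. The *scalars* $A_{[1]}$ form a commutative monoid acting centrally. The ring is *self-adjoint* if $(1,a)=a$ for all scalars $a$. A semiring $R$ gives the ring $\mathcal G(R)$ of vectors over $R$.

An *$h$-ideal* is a set of scalars that contains $(b\circ c,d)$ whenever it contains all the coordinates $c_x$. The prime $h$-ideals form $spec\,A$, with basic open sets $D_c$. If the $D_{g_j}$ cover $spec\,A$, then by [H09, (4.3.10)]

$$1=(b\circ c,d),\quad\text{with every }c_x\text{ among the }g_j.\tag{0.2}$$

Let $\mathcal O$ be the sheaf of scalars that are locally fractions. In the self-adjoint case $\mathcal O(D_c)=A_{[1]}[1/c]$, by [H09, (5.3.5)]. A *line bundle* is an $\mathcal O^*$-torsor. Cartier divisors give line bundles, and so, by pull-back, do line bundles on the symmetric spectrum of [H17].

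Let $R$ be $\mathbb N$ or $\mathbb Z$, and let $N\ge2$ be square-free. Let $A_N\subseteq\mathcal G(R[1/N])$ consist of the vectors of $l_2$-norm at most 1. The curve at level $N$ is glued from $spec\,\mathcal G(R)$ and $spec\,A_N$, as in [H09, §6.4]. The plane at level $N$ is its square. For $R=\mathbb N$ we take the square over $\mathbb F$, in self-adjoint rings. For $R=\mathbb Z$ we take it over $\mathbb F[\pm1]$, in all generalized rings.

We use two of the four charts of the plane, the spectra of

$$T=\mathcal G(R)\otimes\mathcal G(R),\qquad C=A_N\otimes A_N.$$

The second is the *corner chart*. Its complement is the union of the fibres over the primes dividing $N$.

We write $u_i$ for the vector $u$ taken from the factor $i\in\{0,1\}$, and call $i$ its *colour*. Put $\pi=(1/N)_0(1/N)_1$. The two charts meet in the spectrum of $C[1/\pi]=T[1/N_0N_1]$. The diagonal homomorphism is denoted by $\nabla$.

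## 1. The Entropy Ring

### 1.1 Concave functions

Put $P_X=[0,\infty)^X$ and $|w|=\sum_x w_x$. For a partial map $f:X\to Y$, let $f_*:P_X\to P_Y$ be summation over the fibres.

**(1.1.1) Definition:** $\mathcal E_X$ is the set of upper semicontinuous functions $a:P_X\to[-\infty,\infty)$ such that

$$a(0)=0,\qquad a(tw)=t\,a(w)\ \ (t>0),\qquad a(w+w')\ge a(w)+a(w').$$

The zero element is the function equal to $-\infty$ away from the origin. The unit is the constant function $0$ on $P_{[1]}$.

A family $b\in\mathcal E_f$ defines a function on $P_X$. We put $b(w)=\sum_yb^{(y)}(w|_{f^{-1}(y)})$ if $w$ is supported in the domain of $f$, and $b(w)=-\infty$ otherwise. Define

$$(a\circ b)(w)=a(f_*w)+b(w),\qquad (a,b)(v)=\max_{f_*w=v}\big[a(w)+b(w)\big].$$

An empty maximum is $-\infty$. The map $f_*$ is proper on vectors supported in the domain of $f$, so both operations preserve the conditions above.

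**(1.1.2) Proposition:** *$\mathcal E$ is a self-adjoint generalized ring. Its scalars form the monoid $[0,\infty)$. The functions $a\le0$ form a subring $\mathcal E^0$, with scalars $[0,1]$.*

**Proof:** A scalar is a function $w\mapsto w\log r$ with $r\ge0$. Self-adjointness and the zero and unit axioms are immediate. A partial bijection acts by restriction to a face, followed by extension by $-\infty$.

For $X\xrightarrow{f}Y\xrightarrow{g}Z$, the two sides of each of the first four axioms (0.1) are both equal to, respectively,

$$d(g_*f_*w)+c(f_*w)+b(w),\qquad \max_{g_*f_*w=v}\big[d(w)+a(f_*w)+c(w)\big],$$

$$\max_{g_*f_*w=v}\big[d(f_*w)+c(w)+a(w)\big],\qquad d(g_*v)+\max_{f_*w=v}\big[a(w)+c(w)\big].$$

For right-linearity, let $Z\xrightarrow{g}Y\xleftarrow{f}X$, $a\in\mathcal E_g$ and $c\in\mathcal E_f$. We evaluate at $u\in P_Z$. We may assume that $u$ is supported in the domain of $g$, since otherwise both sides are $-\infty$. Put $v=g_*u$. The left side is

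$$a(u)+\max_{f_*w=v}\big[d(w)+c(w)\big].$$

The right side is the maximum of

$$d(w)+\sum_xa^{(f(x))}(m_{\bullet x})+\sum_zc^{(g(z))}(m_{z\bullet})$$

over the matrices $m\in P_{Z\times_YX}$ with row sums $u$, where $w$ is the vector of column sums.

By superadditivity the two sums are at most $a(u)$ and $c(w)$. Given $w$ with $f_*w=v$, take $m_{zx}=u_zw_x/v_y$ over each $y$ with $v_y>0$, and $m_{zx}=0$ elsewhere. By homogeneity both bounds are then attained. The last assertion of the proposition is clear. ∎

### 1.2 Frobenius and addition

For $\lambda>0$ put $F_\lambda(a)=\lambda a$. This is an automorphism of $\mathcal E$ and of $\mathcal E^0$, and on scalars it is $r\mapsto r^\lambda$.

Let $H(w)=|w|\log|w|-\sum_xw_x\log w_x$ be the homogeneous entropy. It is concave and satisfies the chain rule and Gibbs' formula:

$$H(w)=H(f_*w)+\sum_yH(w|_{f^{-1}(y)}),\qquad \max_{|w|=t}\Big[\sum_xw_x\log r_x+H(w)\Big]=t\log\sum_xr_x.\tag{1.2.1}$$

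**(1.2.2) Proposition:** *The formula*

$$\iota(u)(w)=\sum_xw_x\log u_x+\tfrac12H(w)$$

*defines a homomorphism $\iota:\mathcal G([0,\infty))\to\mathcal E$. We have $\iota(u)\in\mathcal E^0$ if and only if $\sum_xu_x^2\le1$.*

**Proof:** The chain rule shows that $\iota$ preserves multiplication. It also gives

$$\iota(a)(w)+\iota(b)(w)=\tfrac12H(f_*w)+\sum_y\Big[\sum_{f(x)=y}w_x\log(a_xb_x)+H(w|_{f^{-1}(y)})\Big].$$

Maximizing in each fibre by Gibbs' formula shows that $\iota$ preserves contraction. The same formula gives $\max_{|w|=1}\iota(u)(w)=\frac12\log\sum_xu_x^2$. ∎

Thus Haran's $l_2$-ball is cut out by a condition that Frobenius preserves.

### 1.3 The graphs

Let $B\subseteq\mathcal E$ be the subring generated by all the $F_\lambda\iota\,\mathcal G(\mathbb N)$. Put $B_N=B[1/N]\cap\mathcal E^0$. Every element of $\mathcal E$ is bounded above on the simplex $|w|=1$. Hence inverting the scalar $1/N$ in $B_N$ gives $B[1/N]$.

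Glue $spec\,B$ and $spec\,B_N$ along $spec\,B[1/N]$ to obtain $Y$ at level $N$. Since $N^\mu\in B$ for all $\mu>0$, all three rings are stable under the $F_\lambda$. So $\mathbb R^+$ acts on $Y$. By (1.2.2), $\iota$ defines a map $pr:Y\to\overline{spec\,\mathbb N}$. These constructions are compatible with change of level. Put

$$\Psi_\lambda=(pr,\,pr\circ F_\lambda):Y\longrightarrow\overline{spec\,\mathbb N}\times\overline{spec\,\mathbb N}.$$

On $\Psi_\lambda$ we have $n_0=n$ and $n_1=n^\lambda$, so these graphs are distinct.

The transpose of $\Psi_\lambda$ is $\Psi_{1/\lambda}\circ F_\lambda$. The map $(pr,\,pr\circ F_\lambda,\,pr\circ F_{\lambda\mu})$ to the cube projects to $\Psi_\lambda$, $\Psi_\mu\circ F_\lambda$ and $\Psi_{\lambda\mu}$, which expresses the composition law.

## 2. The Corner

In this chapter $R$ is $\mathbb N$ or $\mathbb Z$, and $C$ may be replaced by any nonzero quotient. This includes the quotients obtained by imposing further axioms.

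### 2.1 Trees

A *tree* on a finite set $Z$ is an element of $C_Z$, together with a presentation of the following recursive kind. Either it is the unit on a single leaf, or it is $u_i\circ(V_y)_{y\in Y}$. In the second case $Y\neq\emptyset$, the vector $u\in(A_N)_Y$ has no zero coordinate, and the $V_y$ are trees.

Thus each edge $e$ has a weight $u_e\ne0$, and it leaves a node $\nu(e)$ of some colour $i(e)$.

**(2.1.1) Lemma:** *Every nonzero scalar of $C$ is $(V,W)$ for two trees on the same set. Every nonzero scalar $(b\circ c,d)$ can be written as $(V\circ c',W)$, where each $c'_z$ is one of the $c_x$. The same holds for $T$, with weights in $R$.*

**Proof:** The axioms (0.1) give the identities [H09, (1.12.11–12)]

$$(a,b)\circ(c,d)=(a\circ\tilde c,d\circ\tilde b),\qquad((a,b),(c,d))=(a\circ\tilde d,c\circ\tilde b).$$

So the contractions of two products of vectors from the factors form a subring, which must be all of $C$. Write $b$ and $d$ in this form, apply the identities, and move the scalars $c_x$ to the leaves by centrality.

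A leaf whose path in either product contains a zero coordinate can be deleted from both products. Deleting coordinates preserves the unit ball. If no leaf survives, the scalar is zero. ∎

### 2.2 Absolute values

**(2.2.1) Definition:** An *absolute value at the corner* is a multiplicative map $\|\ \|:C_{[1]}\to[0,1]$ with

$$\|1\|=1,\qquad\|(b\circ c,d)\|\le\max_x\|c_x\|,\qquad0<\|(1/N)_i\|<1\quad(i=0,1).$$

Its *centre* is the prime $\{g:\|g\|<1\}$. Its *exponents* $s=(s_0,s_1)$ are the positive numbers given by $\|(1/N)_i\|=N^{-s_i}$.

Such a map extends to $C[1/\pi]$. The first inequality is automatic when the map comes from a homomorphism to a ring whose scalars are the unit disc of a subfield of $\mathbb C$. To see this, factor out the largest $c_x$.

**(2.2.2) Lemma:** *$\|r_i\|=|r|^{s_i}$ for all $r\in R[1/N]$.*

**Proof:** Fix $i$ and omit it. It suffices to treat an integer $n\ge1$. If $n^j\le N^k$, then $\|n^j/N^k\|\le1$. Hence $\|n\|\le n^s$.

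Taking $b=d=(1/N,1/N)$ gives $\|x+y\|\le N^{2s}\max(\|x\|,\|y\|)$. Apply this to the division with remainder $N^k=nq+r$:

$$N^{ks}\le N^{2s}\max\big(\|n\|(N^k/n)^s,\ n^s\big).$$

For large $k$ this gives $\|n\|\ge N^{-2s}n^s$. Replacing $n$ by its powers removes the constant. ∎

### 2.3 The entropy inequality

Let $V$ be a tree on $Z$ and let $w\in P_Z$. Write $w_e$ and $w_\nu$ for the total mass of the leaves beyond the edge $e$ and the node $\nu$. Put

$$\Phi_V(w)=\sum_e s_{i(e)}\,w_e\log\frac{|u_e|}{\sqrt{w_e/w_{\nu(e)}}}.$$

This is the element of $\mathcal E_Z$ obtained by replacing each vector $u$ of colour $i$ in $V$ by $F_{s_i}\iota(|u|)$. It is continuous, concave and homogeneous, and $\Phi_V\le0$ by (1.2.2).

**(2.3.1) Theorem:** *Let $\|\ \|$ have exponents $s$, let $V,W$ be trees on $Z$, and suppose $\|c_z\|\le\gamma_z$ with $\gamma_z>0$. Then*

$$\log\|(V\circ c,W)\|\ \le\ \max_{|w|=1}\Theta(w),\qquad\Theta(w)=\Phi_V(w)+\Phi_W(w)+\sum_zw_z\log\gamma_z.$$

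*The maximum is attained only at points with all $w_z>0$.*

**Proof:** Suppose that $w$ has a zero coordinate. Then $V$ has an edge with $w_e=0<w_{\nu(e)}$. Move a distance $\varepsilon$ towards the barycentre. The term of the node $\nu(e)$ gains at least a constant multiple of $\varepsilon\log(1/\varepsilon)$. The terms of the other nodes are concave, so they lose at most $O(\varepsilon)$, as does the linear term. Hence $w$ is not a maximum.

Fix a maximizing $w$, and put $\mu=\Theta(w)$. By Lagrange's condition and homogeneity, $\partial\Theta/\partial w_z=\mu$ for every $z$. Explicitly,

$$\log\gamma_z+\sum_{e\in\mathrm{path}(z)}s_{i(e)}\log\frac{|u_e|}{\sqrt{w_e/w_{\nu(e)}}}=\mu,\tag{2.3.2}$$

where $\mathrm{path}(z)$ is the set of edges leading to $z$ in $V$ and in $W$.

For each edge choose a positive $\alpha_e\in\mathbb N[1/N]$ with

$$\alpha_e|u_e|\le\sqrt{w_e/w_{\nu(e)}}\le(1+\varepsilon)\,\alpha_e|u_e|.$$

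Replace each weight $u_e$ by $\alpha_eu_e$. Every node still carries a vector of the unit ball, so we obtain new trees $V',W'$ of $C$.

Put $m_z=\prod_{e\in\mathrm{path}(z)}(\alpha_e)_{i(e)}$. The scalars $(\alpha_e)_{i(e)}$ are central and self-adjoint. So in $C[1/\pi]$ we have

$$(V'\circ x,W')=(V\circ(m_zx_z)_z,W)$$

for any family $x$ of scalars. Take $x_z=c_z\,\pi^k\prod_{z'\ne z}m_{z'}$. For large $k$ these scalars come from $C$, and the right side is $\pi^k\big(\prod_zm_z\big)(V\circ c,W)$. Applying (2.2.1) to the left side gives

$$\|(V\circ c,W)\|\le\max_z\ \gamma_z/\|m_z\|.$$

By (2.2.2) and (2.3.2), this is at most $(1+\varepsilon)^Ke^\mu$, with $K$ independent of $\varepsilon$. Let $\varepsilon\to0$. ∎

### 2.4 Corner sections

Call a scalar *tight* if it is one of the $c_z$ in some equation $1=(V\circ c,W)$ with trees $V,W$.

**(2.4.1) Corollary:** *A tight scalar has absolute value 1 for every absolute value at the corner. Every open covering of $spec\,C$ has a member that contains $D_c$ for some tight $c$.*

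**Proof:** Suppose $\|c_{z_0}\|<1$. Choose $\gamma_{z_0}<1$, and $\gamma_z=1$ for the other leaves. Since $\Phi_V,\Phi_W\le0$, the maximum in (2.3.1) is at most $w_{z_0}\log\gamma_{z_0}<0$. This contradicts $\|1\|=1$.

For the second assertion, refine the covering to basic open sets, and apply (0.2) and (2.1.1). ∎

So every line bundle has a generator $e$ over some $D_c$ with $c$ tight. We call $e$ a *corner section*. It is a generator at the centres of all absolute values simultaneously.

A *real point* is a multiplicative map $\rho:C_{[1]}\to[-1,1]$ such that $|\rho|$ is an absolute value at the corner. The *real curve* through $\rho$ is the set $Z(\rho)$ of primes $\mathfrak p$ for which

$$\rho(g)=\rho(g')\ \Longrightarrow\ (g\in\mathfrak p\iff g'\in\mathfrak p).$$

Suppose an irreducible scheme over the plane has its scalars embedded in $\mathbb R$, and that this embedding induces $\rho$. Then its image in the corner chart lies in $Z(\rho)$. This applies to the diagonal and to the $\Psi_\lambda$.

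**(2.4.2) Theorem:** *A corner section is a generator at every point of every real curve $Z(\rho)$. If the real points separate the scalars of $C$, then every line bundle on $spec\,C$ is trivial.*

**Proof:** If $c$ is tight, then $\rho(c^2)=1=\rho(1)$ by (2.4.1). So $c$ lies in no prime of $Z(\rho)$. If real points separate scalars, then $c^2=1$, and $D_c=spec\,C$. ∎

The complement of the corner chart consists of the fibres over the primes dividing $N$. So this proves Theorem C.

## 3. Divisors over $\mathbb N$

In this chapter $R=\mathbb N$.

### 3.1 The maximal absolute values

For $s_0,s_1>0$, the pair $(F_{s_0}\iota,F_{s_1}\iota)$ defines a homomorphism $C\to\mathcal E^0$. Denote its effect on scalars by $\|\ \|_s$. By the formula for contraction in $\mathcal E$, this is an absolute value at the corner with exponents $s$. It is the $s_0$-th power of the absolute value defined by $\Psi_{s_1/s_0}$.

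For $g=(V,W)$ we have

$$\log\|g\|_s=\max_{|w|=1}\big[\Phi_V(w)+\Phi_W(w)\big].\tag{3.1.1}$$

**(3.1.2) Proposition:** *Every absolute value with exponents $s$ satisfies $\|g\|\le\|g\|_s$. For $g\ne0$, the function $s\mapsto\log\|g\|_s$ is finite, convex, and homogeneous of degree one.*

**Proof:** The inequality is (2.3.1) with $c_z=\gamma_z=1$. For fixed $w$, the expression maximized in (3.1.1) is linear in $s$. ∎

With §1.3, this proves Theorem A.

### 3.2 Degrees

**(3.2.1) Lemma:** *Every line bundle has a unique generator $e_0$ over $spec\,T$.*

**Proof:** The set $\mathbb N\setminus\{1\}$ is a prime $h$-ideal of $\mathcal G(\mathbb N)$. Let $\mathfrak m$ be its inverse image under $\nabla$.

If $g=(V,W)$ has $\nabla g=1$, then the trees have a single leaf and all their weights are 1. So $g=1$. Thus $\mathfrak m$ contains every scalar other than 1. The only open set containing $\mathfrak m$ is therefore $spec\,T$, and the only unit is 1. ∎

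Given an absolute value at the corner, norm $L$ so that a generator at the centre has norm 1. Define the *degree* of $L$ at this absolute value to be $-\log\|e_0\|$. Since $e_0$ has no zeros or poles at the finite primes, this is the usual arithmetic degree, as in [H09, §8.6].

**(3.2.2) Theorem:** *For each line bundle $L$ there are real numbers $d_0,d_1$ such that the degree of $L$, at every absolute value with exponents $s$, is $d_0s_0+d_1s_1$. If $L$ comes from an effective divisor, then $d_0,d_1\ge0$.*

**Proof:** Let $e$ be a corner section over $D_c$. Then $e_0=\theta e$ for a unit $\theta$ of $C_{[1]}[1/c\pi]$, and the degree is $-\log\|\theta\|$. Write

$$\theta=g/(c\pi)^k,\qquad\theta^{-1}=g'/(c\pi)^k.$$

Since $\|c\|=1$, every absolute value with exponents $s$ satisfies

$$\|g\|\,\|g'\|=N^{-2k(s_0+s_1)}.$$

This holds in particular for $\|\ \|_s$. The inequalities $\|g\|\le\|g\|_s$ and $\|g'\|\le\|g'\|_s$ are therefore equalities.

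Moreover, the convex homogeneous functions $\log\|g\|_s$ and $\log\|g'\|_s$ have a linear sum. So each of them is linear, and hence so is $\log\|\theta\|$.

For an effective divisor, the canonical section is $he_0$ for a nonzero scalar $h$ of $T$, and it has norm at most 1. Formula (3.1.1) applies to $h$, with weights that are positive integers. Evaluating at a vertex of the simplex gives $\|h\|_s\ge1$. Hence $\|e_0\|_s\le1$ for all $s$, and $d_0,d_1\ge0$. ∎

Taking $s=(1,\lambda)$ proves Theorem B(1). The fibres over a prime $p$ have $(d_0,d_1)=(\log p,0)$ and $(0,\log p)$.

The numbers $d_i$ are additive in $L$ and do not change when the level is raised. A divisor in Haran's completed group [H09, §8.5] is a decreasing family of divisors at the various levels, bounded below. By the last part of (3.2.2), the $d_i$ converge along such a family. So the degree of a completed divisor along $\Psi_\lambda$ is again affine in $\lambda$.

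## 4. Divisors over $\mathbb Z$

In this chapter $R=\mathbb Z$.

### 4.1 Two additions

A *double ring* is a commutative monoid $M$ with two additions $+_0,+_1$, each making it a ring, with the same elements $0$ and $-1$. A *double prime* is a subset that is a prime ideal for both additions.

Let $\mathcal H_X$ be the set of pairs $a=(a_*,a^*)$ of maps $a_*:M^X\to M$ and $a^*:M\to M^X$ that commute with multiplication by $M$. A family $b\in\mathcal H_f$ gives, fibre by fibre, maps $b_*:M^X\to M^Y$ and $b^*:M^Y\to M^X$. The second is zero outside the domain of $f$. Put

$$a\circ b=(a_*b_*,\ b^*a^*),\qquad (a,b)=(a_*b^*,\ b_*a^*).$$

The zero and unit axioms, and the first four axioms (0.1), follow from composition of maps. Right-linearity follows from $c^*a_*=\tilde a_*\tilde c^*$ and the same identity with $a$ and $c$ exchanged. These hold because $c^*$ multiplies by constants and $a_*$ is homogeneous. So $\mathcal H$ is a generalized ring.

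Each addition gives a homomorphism $\mathcal G(\mathbb Z)\to\mathcal H$. It sends $u$ to the linear form $t\mapsto\sum_xu_xt_x$, computed with that addition, and to the map $t\mapsto(u_xt)_x$. We obtain a homomorphism $T\to\mathcal H$, and a multiplicative map

$$ev:T_{[1]}\to M,\qquad ev(g)=g_*(1).$$

It extends to $C[1/\pi]$ when $N_0N_1$ is invertible in $M$.

To compute $ev(V\circ c,W)$, place at each leaf $z$ the product of $ev(c_z)$ with all the weights on its two paths. Then add along $V$, using $+_i$ at the nodes of colour $i$. By (2.1.1), $ev$ is therefore natural in $M$, and it pulls double primes back to points of $spec\,T$.

### 4.2 A factorial cover

**(4.2.1) Lemma:** *For every infinite double ring $M$ there is a map of double rings $S\to M$ with the following properties. The ring $(S,+_0)$ is a polynomial ring over $\mathbb Z$, and $p_0$ and $p_1$ are irreducible in $S$ for every prime $p$.*

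**Proof:** Let $\kappa$ be the cardinality of $M$. For $i=0,1$, let $S^i$ be a polynomial ring over $\mathbb Z$ with $\kappa$ variables for each $m\in M$. Map it to $(M,+_i)$ by sending these variables to $m$.

In each $S^i$, exactly $\kappa$ irreducible elements lie over each $m$, and $-1$ acts freely on the irreducibles. So there is a bijection from the irreducibles of $S^1$ to those of $S^0$ that commutes with $-1$ and with the maps to $M$.

By unique factorization it extends to an isomorphism of multiplicative monoids. Use it to transport the addition of $S^1$ to $S=S^0$. ∎

A principal ideal is an ideal for both additions. So each irreducible element of $S$ generates a double prime. Both additions extend to the field of fractions of $S$.

### 4.3 Tight scalars are monomials

**(4.3.1) Lemma:** *Let $c$ be tight. There is a positive unit $r$ of $\mathbb Z[1/N]$ such that $ev(c)=\pm r_0/r_1$ in every double ring in which $N_0N_1$ is invertible.*

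**Proof:** Let $c$ be the label of the leaf $z_0$ in $1=(V\circ(c_z),W)$. The diagonal is an absolute value at the corner, so $|\nabla c_z|=1$ for all $z$ by (2.4.1). In particular $c_z\neq0$, and we can write $c_z=(V_z,W_z)$. Grafting these trees onto $V$ and $W$ gives $1=(\hat V,\hat W)$.

The vectors $\nabla\hat V$ and $\nabla\hat W$ lie in the unit ball and have inner product 1, so they are equal. Hence at every leaf the product of the weights on the two paths is positive. The value placed at that leaf is thus a monomial $a_0b_1$, with $a,b\in\mathbb N[1/N]$ positive.

Evaluate first in $M=\mathbb R$, with $+_i$ obtained by transporting ordinary addition through $x\mapsto\mathrm{sgn}(x)|x|^{s_i}$. Let $h_\nu(s)$ be the logarithm of the partial sum at the node $\nu$ of $\hat V$. At a leaf it is $s_0\log a+s_1\log b$. At a node of colour $i$, with children $\nu'$,

$$h_\nu=s_i\log\sum_{\nu'}e^{h_{\nu'}/s_i}=\max_{|w|=1}\Big[\sum_{\nu'}w_{\nu'}h_{\nu'}+s_iH(w)\Big].$$

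So all the $h_\nu$ are convex and homogeneous. At the root $h=0$.

Suppose that $h_\nu$ is linear. On the line $s_i=1$, the convex functions $e^{h_{\nu'}-h_\nu}$ have sum 1, so each is affine. A positive affine function with convex logarithm is constant. Hence every $h_{\nu'}$ is linear, with the same coefficient of $s_{1-i}$ as $h_\nu$. By induction from the root, this holds at all nodes.

The leaf values of $(V_{z_0},W_{z_0})$ differ from the corresponding ones of $(\hat V,\hat W)$ by one fixed signed monomial. So the same conclusion holds for this pair, whose leaf values all have the same sign. We remove that sign.

Now argue from the leaves of $V_{z_0}$, in an arbitrary double ring. Suppose the children of a node of colour 0 have values $a_0b_1$. They all have the same $b$, by the statement on coefficients. Their sum is therefore the monomial $(\sum a)_0\,b_1$. The same argument applies to colour 1.

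Thus $ev(c)=\pm r_0r'_1$ with $r,r'\in\mathbb N[1/N]$. Finally $rr'=|\nabla c|=1$. ∎

### 4.4 Intersection with the graphs

Let $K$ be the ring of real algebraic integers, and let $\lambda\in\mathbb Q^+$. The map $x\mapsto\mathrm{sgn}(x)|x|^\lambda$ is a multiplicative bijection of $K$. Let $K_\lambda$ be the double ring with the usual $+_0$, and with $+_1$ transported through this bijection. The graph $\Gamma_\lambda$ is given by $ev:T_{[1]}\to K_\lambda$. On it $n_0=n$ and $n_1=n^\lambda$.

The bijection raises every finite absolute value $|\ |_v$ of $K$ to the power $\lambda$. So the maximal ideal of $v$ is a double prime, and it defines a point $x_v$ of $spec\,T$.

Let $e$ be a corner section of $L$. By (4.3.1), $e$ generates $L$ at the generic point $ev^{-1}(0)$ of $\Gamma_\lambda$. Choose a generator $e'$ at $x_v$, and put $|e|_v=|ev(e/e')|_v$. This does not depend on $e'$.

**(4.4.1) Theorem:** *There are integers $a_p,b_p$, for $p\mid N$, such that for all $\lambda\in\mathbb Q^+$ and all finite places $v$ of $K$,*

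$$|e|_v=\prod_{p\mid N}|p|_v^{\,a_p+b_p\lambda}.$$

**Proof:** Apply (4.2.1) to $M=\prod_\lambda K_\lambda$, and evaluate in $S$. A double prime $\mathfrak P$ of $S$ gives a point $x_{\mathfrak P}$ of $spec\,T$. Choose a generator $e'$ of $L$ there. Both $e$ and $e'$ generate at $x_{(0)}$, so

$$\theta_{\mathfrak P}=ev(e/e')$$

is a nonzero element of the field of fractions of $S$. It is well defined up to units of $S_{\mathfrak P}$.

For an irreducible $\tau\in S$, let $n_\tau$ be the order of $\theta_{(\tau)}$ at $\tau$. If $\tau\in\mathfrak P$, then a generator at $x_{\mathfrak P}$ also generates at $x_{(\tau)}$. So $\theta_{\mathfrak P}$ has order $n_\tau$ at $\tau$.

If $\tau$ does not divide $N_0N_1$, then (4.3.1) puts $x_{(\tau)}$ in the domain $D_c$ of $e$. Hence $n_\tau=0$. The irreducible factors of $N_0N_1$ are the $p_0$ and $p_1$ with $p\mid N$. Therefore, up to sign,

$$\theta:=\prod_\tau\tau^{n_\tau}=\prod_{p\mid N}p_0^{a_p}p_1^{b_p}$$

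for certain integers $a_p,b_p$.

For every $\mathfrak P$, the quotient $\theta_{\mathfrak P}/\theta$ has order zero at all irreducibles in $\mathfrak P$. So it is a unit of $S_{\mathfrak P}$. Take for $\mathfrak P$ the inverse image of the maximal ideal of $v$ under $S\to K_\lambda$. This gives the formula. ∎

A corner section has norm one at every absolute value at the corner. We therefore count no contribution from the real prime, and define

$$(L,\Gamma_\lambda)=-\sum_p\log|e|_{v_p}=\sum_{p\mid N}(a_p+b_p\lambda)\log p.\tag{4.4.2}$$

Here $v_p$ is any place over $p$, normalized by $|p|_{v_p}=1/p$. For $\lambda=1$, this is Haran's degree of $L$ on the diagonal.

The integers $a_p,b_p$ may depend on the corner section, but (4.4.2) is affine in $\lambda$ for every choice. So is any pointwise limit of such functions as the level grows. This proves Theorem B(2).

For $\lambda\ne1$, the real embedding of $\Gamma_\lambda$ is not itself an absolute value at the corner. Indeed, let $u=(1/N,\dots,1/N)$ have $N^2$ coordinates. Then $(u_0,u_1)$ and $(u_1,u_0)$ evaluate to $N^{1-\lambda}$ and $N^{\lambda-1}$, and one of these exceeds 1. Over $\mathbb N$, the entropy ring removes this defect by giving half of the entropy to each side of a contraction.

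## 5. The Explicit Formula

### 5.1 Frobenius divisors

As in Weil's proof, $Fr(g)$ is meant to be the average of the graphs of Frobenius against $g(\lambda)\,d\lambda/\lambda$. Suppose a divisor $Fr(f)$ has intersection number $\ell(\lambda)$ with the graph of parameter $\lambda$. For the $\Gamma_\lambda$, we extend $\ell$ from $\mathbb Q^+$ by continuity. Then (I) requires

$$\int_0^\infty\ell(\lambda)g(\lambda)\frac{d\lambda}\lambda=\hat f(0)\hat g(1)+\hat f(1)\hat g(0)-\sum_{\xi(\alpha)=0}\hat f(\alpha)\hat g(1-\alpha)\tag{5.1.1}$$

for all $g\in C_c^\infty(\mathbb R^+)$. By Chapters §3 and §4, the function $\ell$ is affine.

**(5.1.2) Theorem:** *Let $f$ be bounded, measurable, and of compact support in $\mathbb R^+$. If (5.1.1) holds with $\ell$ affine, then $f=0$ almost everywhere.*

**Proof:** The left side of (5.1.1) is a linear combination of $\hat g(0)$ and $\hat g(1)$. Replacing $g(\lambda)$ by $g(e^{-t}\lambda)$ gives

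$$\sum_\alpha\hat f(\alpha)\hat g(1-\alpha)\,e^{t(1-\alpha)}=\beta_0+\beta_1e^t$$

for constants $\beta_0,\beta_1$. The coefficients on the left are absolutely summable, since $\hat f$ is bounded and $\hat g$ decreases rapidly in the critical strip. Taking Laplace transforms over $t>0$ gives an identity of meromorphic functions,

$$\sum_\alpha\frac{\hat f(\alpha)\hat g(1-\alpha)}{z-1+\alpha}=\frac{\beta_0}z+\frac{\beta_1}{z-1}.$$

The residue at $z=1-\alpha$ vanishes. Since $g$ is arbitrary, $\hat f(\alpha)=0$ for every zero $\alpha$ of $\xi$.

Now $\hat f$ is entire of exponential type. Unless it vanishes identically, it has $O(t)$ zeros of modulus at most $t$, by Jensen's formula. By Selberg's theorem [Se], $\xi$ has $\gg t\log t$ distinct zeros on the critical line up to height $t$. Hence $\hat f=0$. ∎

This completes the proof of Theorem B. Measured by the graphs of Frobenius, the divisors of the plane behave as on the square of a curve of genus zero.

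### 5.2 Conjectures

Two questions over $\mathbb Z$ remain open.

First, we expect that the corner has a real point for every pair of exponents $s$. This would give graphs of Frobenius over $\mathbb Z$ that are bounded at the real prime.

Second, we expect that every tight scalar is invertible. By (2.4.1), every line bundle would then be trivial on the whole corner chart, with no hypothesis on real points.

Neither statement would bring back the Frobenius divisors. By Theorem C, a surface swept out by real curves and having divisor classes beyond its fibres cannot be a closed subscheme of this plane. It requires new functions, or a different compactification.
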